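\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\def\w{\wedge}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\Lm{\Lambda}
\def\lm{\lambda}
\def\om{\omega}
\def\U{\mathrm{U}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\ii{\mathrm{i}}
\def\ip{\mathbin{\lrcorner}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short classification of invariant deformed instantons on $T^*\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exceptional holonomy, deformed Donaldson-Thomas connections, Calabi metric}
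\subjclass[2020]{53C07, 53C26, 53C29}

\begin{abstract}
We give a short proof of Fowdar's classification of $\SU(3)$-invariant deformed Hermitian Yang-Mills connections and deformed $\Spin(7)$-instantons on $T^*\CP^2$, and on two cones over an Aloff-Wallach space. On $T^*\CP^2$ we encode a connection by a curve in $\R^4$. Both equations force this curve to stay on a ray, and each ray is treated by the same quadratic equation. The argument also settles smoothness at the zero section and determines the topology of the moduli spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the three main theorems of Fowdar \cite{Fowdar}. They describe the $\SU(3)$-invariant solutions of two non-linear gauge theoretic equations on $T^*\CP^2$, with Calabi's hyperK\"ahler structure \cite{Calabi}, and on two cones over the Aloff-Wallach space $N_{1,1}$. We begin with the equations.

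Let $A$ be a unitary connection on a line bundle over an $8$-manifold, and regard its curvature $F$ as a real $2$-form. If $\om$ is a K\"ahler form, then $A$ is \emph{deformed Hermitian Yang-Mills} (dHYM) with phase $e^{\ii\theta}$ when
\begin{equation}\label{dhym}
F^{0,2}=0,\qquad \mathrm{Im}\big(e^{-\ii\theta}(\om+\ii F)^4\big)=0 .
\end{equation}
Only $\theta$ modulo $\pi$ matters here. If $\Phi$ is a $\Spin(7)$-structure, then $A$ is a \emph{deformed $\Spin(7)$-instanton} when
\begin{equation}\label{dspin}
\pi^4_7(F\w F)=0,\qquad \pi^2_7\big(F-\tfrac16*F^3\big)=0 .
\end{equation}
These equations are mirror to the special Lagrangian and Cayley conditions, see \cite{LYZ,MMMS} and \cite{LeeLeung,KY} respectively.

Following the $\mathrm{G}_2$ examples of Lotay-Oliveira \cite{LO}, Fowdar found the first non-trivial solutions of (\ref{dspin}). His proof decomposes $\Lm^2$ and $\Lm^4$ under $\Sp(2)$, expands the powers of $F$ in a coframe, and integrates the resulting non-linear ODEs separately for each structure. Global existence in the dHYM case is obtained from the discriminant of a quartic. Related later work treats undeformed instantons on $T^*\CP^2$ \cite{AMW} and dHYM connections on canonical bundles of flag manifolds \cite{Correa}. We know of no other proof of the results of \cite{Fowdar}.

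\medskip
\textbf{Statement of main results.}
Let $\om_1,\om_2,\om_3$ be the Calabi triple on $M=T^*\CP^2$, with size parameter $c>0$, and let $L_k\to M$ be the line bundle of degree $k\in\mathbb Z$; our conventions are fixed in Section \ref{sec:main}. For a unit vector $n\in\R^3$ put
\[
\om_n=\sum n_i\om_i,\qquad \Phi_n=\tfrac12(\om_1^2+\om_2^2+\om_3^2)-\om_n^2 .
\]
The coordinate vectors give the forms $\Phi_1,\Phi_2,\Phi_3$ of \cite{Fowdar}. Throughout, solutions are smooth and $\SU(3)$-invariant, and are counted up to gauge. Since our manifolds are simply connected, a gauge class is determined by its curvature. We topologise gauge classes by smooth convergence of the curvature on compact sets. Define
\[
D=\{\lm\in\R^3\ |\ (\lm_2,\lm_3)\neq0\ \text{ or }\ c\lm_1^2+2k\lm_1<c\}.
\]

\begin{Th}\label{thm:main}
Formula (\ref{Alambda}) defines connections $A_\lm$ on $L_k$ for $\lm\in D$, and $\lm\mapsto[A_\lm]$ is a homeomorphism onto its image. For every unit vector $n$:
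\begin{enumerate}
\item the $\om_n$-dHYM connections with phase $e^{\ii\theta}$ are the $A_\lm$ with $\lm=\ell n\in D$ and $4\arctan\ell\equiv\theta \bmod\pi$;
\item the deformed $\Spin(7)$-instantons for $\Phi_n$ are the $A_\lm$ with $\lm\in D$ lying either on the line $\R n$ or on the unit circle orthogonal to $n$.
\end{enumerate}
\end{Th}

Theorems 1.1 and 1.2 of \cite{Fowdar} can be read off from this, in the following sharpened forms.

\begin{Th}\label{thm:dhym}
On $L_k$ there are exactly $2$ dHYM connections with phase $e^{\ii\theta}$ for $\om_1$, unless $\theta\equiv2\arg(k+\ii c)\bmod\pi$, when there is $1$. For each of $\om_2,\om_3$ there are exactly $4$, unless $\theta\equiv0\bmod \pi$, when there are $3$. The only hyper-holomorphic connection is $A_0$, and it is dHYM with $\theta=0$ for $\om_1$, $\om_2$ and $\om_3$.
\end{Th}

\begin{Th}\label{thm:spin}
Let $\mathcal M_i$ be the moduli space of deformed $\Spin(7)$-instantons on $L_k$ for $\Phi_i$.
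\begin{enumerate}
\item $\mathcal M_1$ consists of $A_0$ and the $2$ one-parameter families (\ref{fam1}), (\ref{fam2}). The space $\mathcal M_2$ consists of $A_0$, the $4$ one-parameter families (\ref{fam3}), (\ref{fam4}) and, if $k\neq0$, one more connection at which two of these families meet. The same holds for $\mathcal M_3$ after exchanging the indices $2$ and $3$.
\item $\mathcal M_1$ is the disjoint union of an open interval and a circle. Each of $\mathcal M_2,\mathcal M_3$ is a disjoint union of two open intervals if $k\ne0$, and of three if $k=0$.
\end{enumerate}
\end{Th}

In \cite[Theorem 1.2]{Fowdar} the families in (1) are called components, and $A_0$ is called a $0$-dimensional component. This has to be read as the enumeration (1), which is what is established there. It does not hold for connected components, because $A_0$ is an interior point of one of the intervals in (2). The conclusion that the moduli spaces distinguish $\Phi_1$ from $\Phi_2$ and $\Phi_3$ remains valid.

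The last result is \cite[Theorem 1.3]{Fowdar}. Here $\Phi_{ts}$ is the form $\Phi_1$ with $c=0$, and $\Phi_{np}$ is the conical Bryant-Salamon form \cite{BS}.

\begin{Th}\label{thm:cones}
On the trivial bundle over $\R^+\times N_{1,1}$, the deformed $\Spin(7)$-instantons for $\Phi_{ts}$ are the $2$-parameter family (\ref{conets}) and the connections with $F\in\R\om_1$. Those for $\Phi_{np}$ are the $3$-parameter family (\ref{conenp}) and the flat connection.
\end{Th}

The proof rests on two observations. First, an invariant curvature form splits along two orthogonal $4$-planes, and for such a form (\ref{dspin}) says that two vectors in $\R^4$ are proportional. Second, for the Calabi structure these two vectors are, up to a reflection and a scale, the velocity and the position of one curve. So (\ref{dspin}) becomes a linear ODE after a change of parameter. From the literature we use only the standard description of $\Lm^2_7$ and $\Lm^4_7$ and the explicit Calabi and Bryant-Salamon structures.

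The invariant ansatz and the solutions themselves are due to Fowdar. The connection $A_0$ is that of Haydys and Hitchin \cite{Haydys1,Hitchin}. Writing $\Phi$ relative to a Cayley $4$-plane goes back to Harvey-Lawson \cite{HL} and is a familiar device for undeformed instantons \cite{DH,Haydys2}. Our treatment of (\ref{dhym}) follows the idea of Jacob-Sheu and Jacob \cite{JS,Jacob} that symmetric solutions trace level sets of a harmonic polynomial.

\medskip
\textbf{Organisation of paper.}
Section \ref{sec:prelim} contains the linear algebra. Theorems \ref{thm:main}, \ref{thm:dhym} and \ref{thm:spin} are proved in Section \ref{sec:main}, and Theorem \ref{thm:cones} in Section \ref{sec:cones}.

\section{Preliminaries}\label{sec:prelim}

We abbreviate $e^a\w e^b$ to $e^{ab}$, and $(i,j,l)$ always denotes a cyclic permutation of $(1,2,3)$.

\medskip
\textbf{Adapted structures.}
Write $\R^8=V\oplus H$, with oriented orthonormal coframes $e^0,\dots,e^3$ on $V$ and $e^4,\dots,e^7$ on $H$. The self-dual $2$-forms on $V$ and on $H$ have the bases
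\[
\xi_i=e^{0i}+e^{jl},\qquad (\zeta_1,\zeta_2,\zeta_3)=(e^{45}+e^{67},\ e^{46}+e^{75},\ e^{47}+e^{56}).
\]
They define a hyperK\"ahler triple and a $\Spin(7)$ form,
\begin{equation}\label{model}
\om_i=\xi_i+\zeta_i,\qquad \Phi=\vol_V+\vol_H-\sum\xi_i\w\zeta_i .
\end{equation}
Put $\xi_n=\sum n_i\xi_i$ and $\zeta_n=\sum n_i\zeta_i$. Expanding the definition of $\Phi_n$ shows that it is obtained from $\Phi$ on replacing $\zeta_i$ by $2n_i\zeta_n-\zeta_i$. This half turn about $n$ is induced by a change of oriented orthonormal coframe on $H$, because $\SO(4)$ acts on $\Lm^2_+$ through all of $\SO(3)$.

The maps in (\ref{dspin}) are the orthogonal projections onto
\[
\Lm^2_7=\{\psi\in\Lm^2\ |\ *(\psi\w\Phi)=3\psi\},\qquad \Lm^4_7=\Lm^2_7\diamond\Phi ,
\]
cf. \cite{Bryant}. Here $\diamond$ is the action of $\Lm^2\cong\mathfrak{so}(8)$ on forms, $e^{ab}\diamond\chi=e^a\w(e_b\ip\chi)-e^b\w(e_a\ip\chi)$.

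\medskip
\textbf{Split curvature.}
Call a $2$-form \emph{split} if it is a sum $F=F_V+F_H$ of a form on $V$ and a form on $H$. Define $p,q\in\R$ and $u,v\in\R^3$ by
\[
F_V^2=2p\vol_V,\quad F_V\w\xi_i=2u_i\vol_V,\qquad F_H^2=2q\vol_H,\quad F_H\w\zeta_i=2v_i\vol_H,
\]
and set
\[
X_V=(1-p,\,2u),\qquad X_H=(1-q,\,2v)\qquad\text{in }\R\oplus\R^3 .
\]
Let $\Pi_n\subset\R\oplus\R^3$ be the plane spanned by $(1,0)$ and $(0,n)$. We identify it with $\C$ by sending these vectors to $1$ and $\ii$. Let $S_n$ be the linear map equal to $+1$ on $\Pi_n$ and $-1$ on $\Pi_n^\perp$.

\begin{Lemma}\label{lem:split}
Let $F$ be split.
\begin{enumerate}
\item $F$ satisfies (\ref{dspin}) for $\Phi$ if and only if $X_V$ and $X_H$ are linearly dependent. It does so for $\Phi_n$ if and only if $X_V$ and $S_nX_H$ are linearly dependent.
\item $F$ has type $(1,1)$ for $\om_n$ if and only if $X_V,X_H\in\Pi_n$. In that case $(\om_n+\ii F)^4=X_VX_H\,\om_n^4$, the product being taken in $\C$.
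\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The involution $\mathrm{id}_V\oplus(-\mathrm{id}_H)$ preserves $\Phi$ and $F$. It is therefore enough to test (\ref{dspin}) against the elements of $\Lm^4_7$ and $\Lm^2_7$ which it fixes.

The fixed $2$-forms are the split ones. The map $\psi\mapsto*(\psi\w\Phi)$ is $-1$ on the anti-self-dual forms of $V$ and of $H$, and it sends $\xi_i\mapsto\xi_i-2\zeta_i$ and $\zeta_i\mapsto\zeta_i-2\xi_i$. So the fixed part of $\Lm^2_7$ is spanned by the three forms $\xi_i-\zeta_i$. Next, $\xi_i\diamond\xi_i=0$, $\xi_i\diamond\xi_j=-2\xi_l$ and $\xi_i\diamond\xi_l=2\xi_j$, and likewise for $\zeta$. By equivariance, the fixed part of $\Lm^4_7$ is spanned by
\[
(\xi_i-\zeta_i)\diamond\Phi=-4(\xi_j\w\zeta_l-\xi_l\w\zeta_j).
\]
The mixed term of $F^2$ is $2F_V\w F_H$, and $\frac16*F^3=q*_VF_V+p*_HF_H$. Hence
\begin{align*}
\langle F^2,\ \xi_j\w\zeta_l-\xi_l\w\zeta_j\rangle&=8(u_jv_l-u_lv_j),\\
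\langle F-\tfrac16*F^3,\ \xi_i-\zeta_i\rangle&=2(1-q)u_i-2(1-p)v_i .
\end{align*}
Up to non-zero constants these are the six $2\times2$ minors of the matrix with rows $X_V$ and $X_H$. This proves the first claim. Applying the half turn about $n$ to the $\zeta_i$ replaces $X_H$ by $S_nX_H$, which gives the second.

(2) The real $(1,1)$-forms on $V$ are spanned by $\xi_n$ and the anti-self-dual forms, and likewise on $H$. So $F$ has type $(1,1)$ exactly when $u,v\in\R n$. Then $(\xi_n+\ii F_V)^2=X_V\,\xi_n^2$ and $(\zeta_n+\ii F_H)^2=X_H\,\zeta_n^2$. Wedge these together and multiply by $6$.
\end{proof}

\section{Deformed instantons on $T^*\CP^2$}\label{sec:main}

\textbf{The Calabi structure.}
As in \cite{Fowdar}, write the Maurer-Cartan form of $\SU(3)$ as
\[
\begin{pmatrix}
\ii(\theta_1+\theta_2)&\ii\theta_3-\theta_4&\theta_5+\ii\theta_6\\
\ii\theta_3+\theta_4&\ii(\theta_1-\theta_2)&\ii\theta_7+\theta_8\\
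-\theta_5+\ii\theta_6&\ii\theta_7-\theta_8&-2\ii\theta_1
\end{pmatrix}.
\]
Put $\eta_i=\theta_{i+1}$, $\tau=\theta_{56}-\theta_{78}$ and $(\sigma_1,\sigma_2,\sigma_3)=(\theta_{56}+\theta_{78},\ \theta_{57}+\theta_{86},\ \theta_{58}+\theta_{67})$. The structure equations that we need are
\begin{equation}\label{structure}
d\theta_1=-\tau,\qquad d\eta_i=-2\eta_{jl}-\sigma_i .
\end{equation}
The space $N_{1,1}$ is the quotient of $\SU(3)$ by the circle $\{\mathrm{diag}(z,z,z^{-2})\}$. This circle fixes the $\eta_i$ and rotates the planes $\langle\theta_5,\theta_6\rangle$ and $\langle\theta_7,\theta_8\rangle$. Thus the $\eta_i$ span the invariant $1$-forms on $N_{1,1}$.

The complement of the zero section in $M$ is $\R^+\times N_{1,1}$. Let $\rho$ be the coordinate on $\R^+$, write $'$ for $d/d\rho$, and put
\[
s=\sqrt\rho,\qquad t=\sqrt{\rho+c^2}.
\]
The radial coordinate $r$ of \cite{Fowdar} is given by $r^2=2t$. The Calabi structure is the triple $\om_i$ of (\ref{model}) for the coframe
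\begin{gather*}
e^0=-\frac{ds}{\sqrt{2t}},\qquad e^1=s\sqrt{2/t}\ \eta_1,\qquad (e^2,e^3)=\sqrt{2t}\,(\eta_2,\eta_3),\\
(e^4,e^5)=\sqrt{t+c}\,(\theta_5,\theta_6),\qquad (e^6,e^7)=\sqrt{t-c}\,(\theta_7,\theta_8).
\end{gather*}
For $c>0$ it extends smoothly to $M$, with zero section $\{\rho=0\}=\SU(3)/\mathrm S(\U(1)\times\U(2))$, see \cite{Calabi,CGLP}. For $c=0$ it is a cone. From the coframe and (\ref{structure}) we get $\vol_V=-d\rho\w\eta_{123}$, $\vol_H=\rho\,\theta_{5678}$ and
\begin{equation}\label{omegas}
\om_1=-d(c\theta_1+t\eta_1),\qquad \om_2=-d(s\eta_2),\qquad \om_3=-d(s\eta_3).
\end{equation}

\medskip
\textbf{Invariant connections.}
The bundle $L_k$ is the pullback of the homogeneous line bundle on $\CP^2$ whose canonical connection is $k(\theta_1+\eta_1)$. Any invariant connection differs from this one by an invariant $1$-form. We may omit its $d\rho$ component, which does not affect the curvature. So on $\{\rho>0\}$ we have
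\[
A=k\theta_1+\sum a_i(\rho)\,\eta_i ,
\]
and by (\ref{structure}) the curvature is split. To $A$ we attach the curve $Y:\R^+\to\R\oplus\R^3$ given by
\begin{equation}\label{Y}
Y=(Y_0,\,2y),\qquad Y_0=\rho+k^2-|a|^2,\qquad y=(ck-ta_1,\ -sa_2,\ -sa_3).
\end{equation}

\begin{Lemma}\label{lem:curve}
For $c\ge0$, the curvature of $A$ has $X_V=Y'$ and $X_H=Y/\rho$.
\end{Lemma}

\begin{proof}
For a curve $x=(x_0,x_1,x_2,x_3)$ with $x_0$ constant, let $\Omega(x)=d(x_0\theta_1+\sum x_i\eta_i)$. By (\ref{structure}),
\[
\Omega(x)_V=\sum(x_i'\,d\rho\w\eta_i-2x_i\eta_{jl}),\qquad \Omega(x)_H=-x_0\tau-\sum x_i\sigma_i .
\]
Let $\langle x,\tilde x\rangle=-x_0\tilde x_0+\sum x_i\tilde x_i$. Since $\sigma_1,\sigma_2,\sigma_3,\tau$ wedge to zero in pairs and $\sigma_i^2=-\tau^2=2\theta_{5678}$, two such curves satisfy
\[
\Omega(x)_V\w\Omega(\tilde x)_V=2\langle x,\tilde x\rangle'\vol_V,\qquad
\Omega(x)_H\w\Omega(\tilde x)_H=\frac2\rho\langle x,\tilde x\rangle\vol_H .
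\]
Now $F=\Omega(x)$ with $x=(k,a)$. By (\ref{omegas}), $\om_i=\Omega(w_i)$ with $w_1=-(c,t,0,0)$, $w_2=-(0,0,s,0)$ and $w_3=-(0,0,0,s)$. We have $\langle x,x\rangle=\rho-Y_0$ and $\langle x,w_i\rangle=y_i$. Taking $\tilde x=x$ and $\tilde x=w_i$ proves the lemma.
\end{proof}

The vector $y$ determines $a$. Eliminating $a$ from (\ref{Y}) gives
\begin{equation}\label{paraboloid}
Y_0=\rho\gamma+\frac{2cky_1-y_1^2}{t^2}-\frac{y_2^2+y_3^2}{\rho},\qquad\text{where }\gamma=1+\frac{k^2}{t^2}.
\end{equation}
In particular $Y_0>0$ wherever $y=0$. So \emph{$Y$ never meets the origin or the negative $Y_0$-axis}. By stereographic projection, every other open ray from the origin is spanned by
\[
P(\lm)=(1-|\lm|^2,\ 2\lm)
\]
for a unique $\lm\in\R^3$. We next find the connections whose curve stays on one ray.

\begin{Prop}\label{prop:rays}
Let $c>0$ and $\lm\in\R^3$. Exactly one connection $A$ of the above form has $Y\in\R^+P(\lm)$ for all $\rho>0$. It is
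\begin{equation}\label{Alambda}
A_\lm=k(\theta_1+\eta_1)-\frac{k}{t+c}\,\chi_1-m\sum\lm_i\chi_i,\qquad m=\frac{2\gamma}{\beta+\sqrt{\beta^2+4\alpha\gamma}},
\end{equation}
where
\[
(\chi_1,\chi_2,\chi_3)=\Big(\frac\rho t\eta_1,\ s\eta_2,\ s\eta_3\Big),\qquad
\alpha=\frac{\rho\lm_1^2}{t^2}+\lm_2^2+\lm_3^2,\qquad \beta=1-|\lm|^2-\frac{2ck\lm_1}{t^2}.
\]
If $\lm\in D$, then $A_\lm$ extends smoothly to $L_k\to M$ and depends smoothly on $\lm$. Otherwise its curvature is unbounded near the zero section.
\end{Prop}

\begin{proof}
Write $Y=\rho m P(\lm)$ with $m>0$, so that $y=\rho m\lm$. Then (\ref{paraboloid}) becomes
\[
\alpha m^2+\beta m=\gamma .
\]
For $\rho>0$ we have $\gamma>0$, and either $\alpha>0$ or $(\alpha,\beta)=(0,1)$. So there is exactly one positive root, namely the one in (\ref{Alambda}). Solving (\ref{Y}) for $a$ gives the formula for $A_\lm$.

The functions $\alpha,\beta,\gamma$ are smooth up to $\rho=0$, and $\lm\in D$ says precisely that $\alpha(0)>0$ or $\beta(0)>0$. If this fails, the denominator of $m$ tends to $0$ as $\rho\to0$. Then $X_H=mP(\lm)$ is unbounded, and so is the curvature. If it holds, the radicand and the denominator are positive at $\rho=0$. Thus $m$ is smooth on $[0,\infty)\times D$.

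It remains to see that $\rho$ and the $\chi_i$ are smooth on $M$. The distance $R$ to the zero section satisfies $dR/ds=(4s^2+4c^2)^{-1/4}$, so it is an odd analytic function of $s$ with positive derivative. Hence near the zero section $\rho=s^2$ is a smooth function of the smooth function $R^2$. It follows that $\rho$ and $t$ are smooth on $M$. Finally $\chi_i=se^i/\sqrt{2t}$ and $dt=-2se^0/\sqrt{2t}$, so $\chi_i=-\frac12\nabla t\ip\om_i$ is smooth too.
\end{proof}

\textbf{The classification.}
We now show that either equation confines $Y$ to a ray.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The parameter $\lm$ is recovered continuously from the direction of $X_H$ at any one point with $\rho>0$. Together with Proposition \ref{prop:rays}, this proves the first assertion.

Let $A$ be a smooth invariant connection on $L_k$. By continuity it suffices to impose the equations on $\{\rho>0\}$. The curvature is bounded near the zero section, so $Y=\rho X_H\to0$ as $\rho\to0$.

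(1) By Lemmas \ref{lem:split} and \ref{lem:curve}, equation (\ref{dhym}) for $\om_n$ says that $Y$ lies in $\Pi_n\cong\C$ and that $\mathrm{Im}(e^{-\ii\theta}YY')=0$. Since $Y\to0$, the latter is equivalent to
\[
\mathrm{Im}(e^{-\ii\theta}Y^2)=0 .
\]
This locus is a union of four rays. As $Y$ avoids the origin, it stays on one of them. Now $P(\lm)\in\Pi_n$ exactly when $\lm=\ell n$, and then $P(\lm)=(1+\ii\ell)^2$. So Proposition \ref{prop:rays} shows that the solutions are the $A_{\ell n}$ with $\ell n\in D$ and $\mathrm{Im}(e^{-\ii\theta}(1+\ii\ell)^4)=0$.

(2) By the same lemmas, and because $Y\neq0$, equation (\ref{dspin}) for $\Phi_n$ says that $Y'=fS_nY$ for some smooth function $f$. Putting $\mu=\exp\int f\,d\rho$, we see that this is equivalent to
\begin{equation}\label{hyperbola}
Y=\mu\,C_++\mu^{-1}C_-
\end{equation}
for some positive function $\mu$ and constant vectors $C_+\in\Pi_n$, $C_-\in\Pi_n^\perp$. Then $|Y|^2\ge2|C_+||C_-|$, so $Y\to0$ forces $C_+=0$ or $C_-=0$. Thus $A$ is a solution if and only if $Y$ stays on a ray in $\Pi_n$ or in $\Pi_n^\perp$. The first case means $\lm\in\R n$. The second means $|\lm|=1$ and $\lm\perp n$. Proposition \ref{prop:rays} completes the proof.
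\end{proof}

The set $D$ contains the second and third coordinate axes. It meets the first in the interval $I=(\ell_-,\ell_+)$ between the roots of $c\ell^2+2k\ell=c$.

\begin{proof}[Proof of Theorem \ref{thm:dhym}]
We must count the values of $\arctan\ell$ that lie in $\frac\theta4+\frac\pi4\mathbb Z$. For $\om_2$ and $\om_3$, $\arctan\ell$ ranges over $(-\frac\pi2,\frac\pi2)$. This gives $4$ values, or $3$ when $\theta\equiv0$. For $\om_1$ it ranges over an open interval of length $\frac\pi2$, since $\ell_-\ell_+=-1$. This gives $2$ values, or $1$ when the endpoints lie in $\frac\theta4+\frac\pi4\mathbb Z$. As $(1+\ii\ell_\pm)^2=2\ell_\pm(k+\ii c)/c$, that happens exactly when $\theta\equiv2\arg(k+\ii c)$.

A connection is hyper-holomorphic when $F$ has type $(1,1)$ for all three $\om_i$. By Lemmas \ref{lem:split} and \ref{lem:curve} this means $y=0$, that is, $A=A_0=k\theta_1+(ck/t)\eta_1$. It is dHYM with $\theta=0$ for every $\om_n$ by Theorem \ref{thm:main}.
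\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}]
By Theorem \ref{thm:main}, $\mathcal M_1$ is the union of $I$ and the unit circle in the plane $\lm_1=0$. The space $\mathcal M_2$ is the union of the second axis and the part of the unit circle in the plane $\lm_2=0$ that lies in $D$. That circle can leave $D$ only at $(\pm1,0,0)$, and $(\pm1,0,0)\in D$ exactly when $\pm k<0$. Exchanging $\lm_2$ and $\lm_3$ gives $\mathcal M_3$. This proves (2).

For (1), remove $\lm=0$, and for $\mathcal M_2$ also remove $(\pm1,0,0)$. On the $i$th axis we use the parameter $C=(1-\lm_i^2)/(2\lm_i)$, so that $Y_0=2Cy_i$. On the circles we have $Y_0=0$. In each case (\ref{Y}) is a quadratic equation for $a$. For $\Phi_1$, the set $I\setminus\{0\}$ and the circle give the two families
\begin{align}
a&=\Big(Ct-\sgn(cC-k)\sqrt{C^2t^2-2Cck+\rho+k^2},\ 0,\ 0\Big),&& C\in\R\setminus\{k/c\},\label{fam1}\\
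a&=\big(ck/t,\ s\sqrt\gamma\cos\varphi,\ s\sqrt\gamma\sin\varphi\big),&&\varphi\in\R/2\pi\mathbb Z.\label{fam2}
\end{align}
For $\Phi_2$ we parametrise the two open half circles by $C=\lm_1/\lm_3$. The two half axes and the two half circles then give the four families
\begin{align}
a&=\Big(ck/t,\ s\big(C\pm\sqrt{C^2+\gamma}\big),\ 0\Big),\label{fam3}\\
a&=\Big(\frac{ck+Csa_3}{t},\ 0,\ a_3\Big),\qquad a_3=s\,\frac{-Cck\pm t\sqrt{t^2+k^2+C^2(\rho+k^2)}}{t^2+C^2\rho},\label{fam4}
\end{align}
with $C\in\R$. If $k\ne0$, the half circles meet at $\lm=(-\sgn k,0,0)$, where $a=(\sgn(k)\sqrt{\rho+k^2},0,0)$.
\end{proof}

\begin{Rem}
With $r^2=2t$, formulas (\ref{fam1})--(\ref{fam4}) are those of \cite[Section 5]{Fowdar}, where our $a_i$ is called $a_{i+1}$. The boundary condition used there is $a(0)=(k,0,0)$. It also admits the two endpoints of $I$, at which $m$ grows like $\rho^{-1/2}$ and the curvature is unbounded. This explains why \cite{Fowdar} lists $3$ solutions for $\om_1$ at the exceptional phase, whereas Theorem \ref{thm:dhym} has $1$. The generic counts agree.
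\end{Rem}

\begin{Rem}
Theorem \ref{thm:main} shows that every $A_\lm$ is dHYM for some $\om_n$, namely for $n$ parallel to $\lm$. This recovers the observation in \cite{Fowdar} that all the invariant deformed $\Spin(7)$-instantons are dHYM. Those on the circles have phase $1$, since $4\arctan1=\pi$.
\end{Rem}

\section{Deformed $\Spin(7)$-instantons on $3$-Sasakian cones}\label{sec:cones}

We now take $k=0$, so that $A=\sum a_i\eta_i$, and look for solutions defined on all of $\R^+\times N_{1,1}$. No condition is imposed at the vertex. The next two propositions together prove Theorem \ref{thm:cones}.

\begin{Prop}\label{prop:ts}
The deformed $\Spin(7)$-instantons for $\Phi_{ts}$ are the connections $A=\ell s\eta_1$ with $\ell\in\R$, whose curvature is $-\ell\om_1$, and the connections
\begin{equation}\label{conets}
A=h\,(\cos\varphi\ \eta_2+\sin\varphi\ \eta_3),\qquad sh(h^2-s^2)=\kappa,
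\end{equation}
where $\varphi\in\R/2\pi\mathbb Z$ and $\kappa\ge0$ are constants and $h(s)$ is the unique positive root.
\end{Prop}

\begin{proof}
Here $t=s$ and $Y=(s^2-|a|^2,-2sa)=s^2P(-a/s)$. As before, the equation is equivalent to (\ref{hyperbola}) with $n=(1,0,0)$. The case $C_-=0$ says that $a/s$ is a constant multiple of $n$.

The case $C_-\ne0$ says that $(a_2,a_3)=h(\cos\varphi,\sin\varphi)$ with $h>0$ and $\varphi$ constant, and that $sh$ times the $\Pi_n$ component of $Y$ is constant. That is, for some constants $\kappa$ and $\nu$,
\[
sh(h^2+a_1^2-s^2)=\kappa,\qquad s^2ha_1=\nu .
\]
With $G=sh$, these give $G^4+\nu^2=s^4G^2+\kappa s^2G$. Hence $G^3\le s^4G+|\kappa|s^2$, so $G\to0$ as $s\to0$. It follows that $\nu=0$, and so $a_1=0$. If $\kappa<0$, then $h<s$ and $|\kappa|\le s^4$ for all $s>0$, which is impossible. If $\kappa\ge0$, the cubic in (\ref{conets}) has exactly one positive root. This root is simple, so it is smooth in $s$.
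\end{proof}

The Bryant-Salamon cone has a radial coordinate $z>0$, equal to $10r^{6/5}$ in the notation of \cite[Section 6]{Fowdar}, for which $\Phi_{np}$ is the form $\Phi$ of (\ref{model}) with
\[
\xi_i=\tfrac13\,dz\w\eta_i+\tfrac25z\,\eta_{jl},\qquad \zeta_i=z\sigma_i,\qquad
\vol_V=\tfrac2{15}z\,dz\w\eta_{123},\qquad\vol_H=z^2\theta_{5678}.
\]
Let $W$ be the inverse of the bijection $w\mapsto we^w$ of $(0,\infty)$.

\begin{Prop}\label{prop:np}
The deformed $\Spin(7)$-instantons for $\Phi_{np}$ are $A=0$ and
\begin{equation}\label{conenp}
A=\frac{z}{3\sqrt{W(Cz^{64/27})}}\sum n_i\eta_i,\qquad C>0,\quad n\in S^2 .
\end{equation}
\end{Prop}

\begin{proof}
Write $a=zb$ and $\dot b=z\,db/dz$. By (\ref{structure}), $F_V=\sum\big((b_i+\dot b_i)\,dz\w\eta_i-2zb_i\eta_{jl}\big)$ and $F_H=-\sum b_i\zeta_i$. Thus
\[
u=\tfrac32\dot b-b,\qquad p=-15(|b|^2+b\cdot\dot b),\qquad v=-b,\qquad q=|b|^2 .
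\]
By Lemma \ref{lem:split} the equations are $b\times\dot b=0$ and $(1-q)u=(1-p)v$. The first gives $(b\cdot\dot b)\,b=|b|^2\dot b$, which turns the second into
\[
3(1+9|b|^2)\,\dot b=-32|b|^2\,b .
\]
Conversely, this ODE implies $b\times\dot b=0$, so it is equivalent to the pair. By uniqueness for ODEs, $b$ vanishes either identically or nowhere. In the second case $n=b/|b|$ is constant, and $w=1/(9|b|^2)$ satisfies $(1+1/w)\dot w=64/27$. Hence $we^w=Cz^{64/27}$ with $C>0$, which is (\ref{conenp}).
\end{proof}

\begin{Rem}
Both proofs use only the equations $d\eta_i=-2\eta_{jl}-\sigma_i$, with $\sigma_i$ a hyperK\"ahler triple on the horizontal space at each point. They therefore apply to connections $\sum a_i\eta_i$ on the two cones associated with any $3$-Sasakian $7$-manifold, the generality noted in \cite{Fowdar}.
\end{Rem}

\end{document}
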